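\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A massive barrier falling on a Brownian gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a massive barrier that falls under a constant force onto $N$ Brownian particles and gains momentum from their collision local times. The hydrodynamic limit of this system was known only without the force and on bounded time intervals. We prove that it holds uniformly over all times, with the optimal error $N^{-1/2}$, and that its solution converges exponentially fast to a travelling wave for every force and every initial velocity. We also find the Gaussian fluctuations of the velocity, and show that its largest deviation from the limit up to time $e^{\alpha N}$ converges to $\sqrt\alpha$.
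\end{abstract}

\noindent\textbf{Keywords and phrases:} inert drift, local time, free boundary, propagation of chaos, time reversal.

\noindent\textbf{AMS 2020 subject classifications:} Primary 60K35, 60J55; secondary 60F10, 35R35.

\section{Introduction}

The subject of this paper is a massive barrier that is pulled down by a constant force and held up by many Brownian particles. The particles move independently below the barrier and are reflected when they reach it. Each reflection passes momentum to the barrier, in proportion to the local time of the collision. We ask what the system does when the number of particles and the time are both large.

To define the model, fix $g>0$ and independent standard Brownian motions $B^1,\dots,B^N$. Let $X^i$ be the positions of the particles, and let $S$ and $V$ be the position and the velocity of the barrier. They satisfy $X^i_t\le S_t$ and
\begin{equation}\label{model}
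dX^i_t=dB^i_t-dL^i_t,\qquad dV_t=\frac1N\sum_{i=1}^N dL^i_t-g\,dt,\qquad dS_t=V_t\,dt .
\end{equation}
Here $L^i$ is continuous and non-decreasing, starts from $0$, and grows only when $X^i=S$. The factor $1/N$ makes the mass of the barrier comparable to that of the whole gas. Any other positive multiple of $1/N$ reduces to this one by Brownian scaling, with a different $g$.

The case $N=1$, $g=0$ is due to Knight \cite{Kn}. More general processes with inert drift were studied in \cite{Wh,BBCH}, where product form stationary laws appear. For $N=1$ and $g>0$, Banerjee, Burdzy and Duarte \cite{BBD} showed that the velocity and the gap converge in law to independent Gaussian and exponential variables, and that the extreme fluctuations of the velocity are of size $\sqrt{\log t}$. Banerjee, Budhiraja and Estevez \cite{BBE} proved the product form and exponential ergodicity for each fixed $N$. They call the ordered system the inert drift Atlas model. In the other direction, Barnes \cite{Ba} let $N\to\infty$ for $g=0$ on a bounded time interval, and obtained a free boundary problem for the heat equation. Related mean-field limits with boundary interaction are treated in \cite{Je,FS}.

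These results leave open the regime in which $N$ and $t$ grow together. They do not say whether the macroscopic barrier settles down or keeps bouncing on the gas, whether the two limits commute, or for how long the macroscopic equation describes the path of the barrier. We answer all three questions, with no smallness assumption on $g$ or on the initial data. On a bounded time interval, adding the force to Barnes's theorem is routine. The contribution of this paper is the infinite time horizon.

Two features of the model shape the proofs. First, the quantity $V_t+N^{-1}\sum_i(X^i_t-B^i_t)+gt$ is conserved. So the barrier reacts to the mean height of the gas, while the gas follows the barrier with a delay. Delayed negative feedback often causes sustained oscillations. We exclude them by a time reversal identity of the kind found by Jarzynski \cite{Ja} and Crooks \cite{Cr}. Second, there is no noise in the velocity equation, and the interaction is carried by local times. We therefore work with the Skorokhod map, and linearise it through the time elapsed since a particle last touched the barrier. Combining global attraction with linear stability is a known route to estimates that are uniform in time; see \cite{DT} for smooth interactions. Producing a rare event by reversing a relaxation path is also classical \cite{FW}.

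Section~\ref{sec:main} states the results. Section~\ref{sec:exist} constructs the processes and gives bounds that do not depend on time. Section~\ref{sec:rev} contains the reversal identity and classifies the bounded solutions defined for all real times. Section~\ref{sec:attr} deduces that the particle system stays near the macroscopic solution. The sharp rates and the Gaussian limit are proved in Section~\ref{sec:lin}, and exponentially long times are treated in Section~\ref{sec:exp}.

\section{Main results}\label{sec:main}

Let $H^i_t=S_t-X^i_t$ be the gaps, and let $\mu^N_t$ be their empirical measure. We assume throughout that $S_0=0$, that $V_0=v_0\in\R$, and that the $H^i_0$ are i.i.d.\ and independent of the Brownian motions. Their law $\mu$ has mean $m$ and a finite exponential moment of some positive order.

The macroscopic equation describes one particle below a deterministic barrier with velocity $v$:
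\begin{equation}\label{macro}
\wh H_t=H_0-B_t+\int_0^tv(s)\,ds+\wh L_t\ge0,\qquad v(t)=v_0+\E\wh L_t-gt .
\end{equation}
Here $H_0$ has law $\mu$, and $\wh L$ is the Skorokhod local time of $\wh H$ at $0$. Let $\mu_t$ be the law of $\wh H_t$ and put $z(t)=\int_0^tv$. Written for the density $f$ of $z(t)-\wh H_t$, this is the free boundary problem
\[
\partial_tf=\tfrac12\partial_{xx}f\ \ (x<z),\qquad \tfrac12\partial_xf+z'f=0\ \ (x=z),\qquad z''=\tfrac12f(t,z)-g .
\]
We will use only the form \eqref{macro}. Let $\pi$ be the exponential law with rate $2g$, and let $W_1$ be the Wasserstein distance of order one.

Our first theorem says that every macroscopic solution becomes a travelling wave, and it locates that wave.

\begin{thm}\label{thm:wave}
Put $z_\infty=v_0+g-m+1/(2g)$. There are $C,c>0$ such that for all $t\ge0$,
\[
|v(t)+g|+|z(t)+gt-z_\infty|+W_1(\mu_t,\pi)\le Ce^{-ct}.
\]
\end{thm}

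The second theorem is the hydrodynamic limit, uniformly in time. Let $\wh H^i$ solve \eqref{macro} with $(H_0,B)=(H^i_0,B^i)$. A bar will always denote an average over the $N$ particles.

\begin{thm}\label{thm:unif}
There is $C$ such that for all $N\ge1$ and $t\ge0$,
\[
\E|V_t-v(t)|^2+\E|H^1_t-\wh H^1_t|^2+\E|S_t-z(t)-\ol B_t|^2\le\frac CN,\qquad \E\,W_1(\mu^N_t,\mu_t)\le\frac C{\sqrt N}.
\]
\end{thm}

In particular, the limits $N\to\infty$ and $t\to\infty$ commute for the velocity and the gaps. The term $\ol B_t$ cannot be dropped. Indeed, for $t>0$ the process $S_{Nt}+gNt-z_\infty$ converges to standard Brownian motion in the sense of finite dimensional distributions.

The next result shows that the rate in Theorem~\ref{thm:unif} is optimal. Let $\rho$ be the continuous function with Laplace transform
\begin{equation}\label{rho}
\int_0^\infty e^{-pt}\rho(t)\,dt=\frac1{p+\wh k(p)},\qquad \wh k(p)=\frac{2g}{g+\sqrt{g^2+2p}} .
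\end{equation}
We will see that $\rho(0)=1$ and that $\rho$ decays exponentially.

\begin{thm}\label{thm:clt}
Let $t_N\to\infty$ at any speed. The finite dimensional distributions of the process $s\mapsto\sqrt N\,(V_{t_N+s}-v(t_N+s))$, $s\ge0$, converge to those of the centred stationary Gaussian process with covariance $\frac12\rho(|s-s'|)$.
\end{thm}

Finally, we determine exactly how long the whole path of the velocity follows the macroscopic equation.

\begin{thm}\label{thm:exp}
Suppose that $T_N\ge1$ and $N^{-1}\log T_N\to\alpha\in[0,\infty)$. Then
\[
\sup_{t\le T_N}|V_t-v(t)|\longrightarrow\sqrt\alpha\qquad\text{in probability.}
\]
\end{thm}

\begin{remark}
The following formal computation explains these results, but is not used in the proofs. In equilibrium, the probability of seeing velocity $v$ and gap distribution $\nu$ is roughly $e^{-NF}$, where $F=(v+g)^2+\Ent(\nu\,|\,\pi)$ and $\Ent$ is relative entropy. Along \eqref{macro}, the derivative of $F$ is minus one half of the Fisher information of $\mu_t$ relative to $\pi$. This suggests relaxation to $(-g,\pi)$. It also suggests that the cheapest way to make $|V+g|=b$ has probability about $e^{-Nb^2}$.
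\end{remark}

We write $\|\cdot\|_2$ for the $L^2(\PP)$ norm and $f*h(t)=\int_0^tf(r)h(t-r)\,dr$. Constants $C,c>0$ may change from line to line. They may depend on $g,v_0,\mu$ and on auxiliary parameters that have been fixed, but never on $N$ or $t$.

\section{Existence and a priori bounds}\label{sec:exist}

In this section we reduce both systems to equations for the barrier alone. We then bound their solutions uniformly in time.

It is convenient to work in a frame that falls with speed $g$. Put
\[
U=V+g,\quad Y_t=S_t+gt,\quad u=v+g,\quad y(t)=z(t)+gt,\quad u_0=v_0+g .
\]
Extend each Brownian motion independently to negative times, and let $w_t=-B_t-gt$. For a continuous barrier $\zeta$ with $\zeta(0)=0$, the Skorokhod formula gives the gap and the local time:
\begin{equation}\label{sk}
\begin{split}
H_t[\zeta]&=\max\Big\{H_0+w_t+\zeta(t),\ \sup_{0\le s\le t}\big(w_t-w_s+\zeta(t)-\zeta(s)\big)\Big\},\\
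L_t[\zeta]&=H_t[\zeta]-H_0-w_t-\zeta(t)=0\vee\sup_{0\le s\le t}\big(-H_0-w_s-\zeta(s)\big).
\end{split}
\end{equation}
A superscript $i$ means that $(H^i_0,B^i)$ is used. Equations \eqref{model} and \eqref{macro} become
\begin{equation}\label{fix}
Y_t'=U_t=u_0+\ol L_t[Y]-gt,\qquad y'(t)=u(t)=u_0+\E L_t[y]-gt .
\end{equation}
The map $\zeta\mapsto L[\zeta]$ is $1$-Lipschitz in the supremum norm on every $[0,t]$. So Picard iteration gives a unique global solution of each equation. The first is solved path by path, for any continuous driving functions. Hence $(U,H^1,\dots,H^N)$ is an adapted Markov process. From \eqref{sk} and \eqref{fix} we get the conservation laws
\begin{equation}\label{cons}
U_t+Y_t=\kappa_N+\ol B_t+\ol H_t,\qquad u(t)+y(t)=\kappa+\E H_t[y],
\end{equation}
where $\kappa_N=u_0-\ol H_0$ and $\kappa=u_0-m$.

Suppose that two gaps $H,H'$ have the same noise and the same barrier $\zeta$ after time $a$. By \eqref{sk}, their difference moves monotonically towards $0$. So the difference of their local times has total variation at most $|H_a-H'_a|$, and
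\begin{equation}\label{coal}
|H_t-H'_t|\le\big(H_a\vee H_a'+w_t-w_a+\zeta(t)-\zeta(a)\big)^+,\qquad t\ge a .
\end{equation}

Let $\lambda=g/300$. Let $J_t$ be the gap $H_t[\zeta]$ for $\zeta(s)=gs/2$; it is a reflected Brownian motion with drift $-g/2$. Define
\[
\Gamma_t=1+g+|\kappa_N|+\sup_{0\le r\le s\le t}\big(\ol J_r+|\ol B_s-\ol B_r|-\lambda(t-r)\big).
\]
Note that $\Gamma_s\le\Gamma_t+\lambda(t-s)$ for $s\le t$.

\begin{lem}\label{lem:apriori}
(i) For $0\le s\le t$,
\[
|U_t|+|Y_t-\ol B_t|\le C\Gamma_t^2,\qquad Y_t-Y_s\le C\Gamma_t^2+\lambda(t-s),\qquad H^i_t\le J^i_t+C\Gamma_t^2 .
\]
(ii) There is $x_0$ such that $\PP(\Gamma_t>x)\le Ce^{-cNx}$ for $x\ge x_0$. Consequently, every moment of $\Gamma_t$, $U_t$ and $H^i_t$ is bounded uniformly in $N$ and $t$.

\noindent(iii) The functions $y$ and $u$ are bounded.
\end{lem}

\begin{proof}
(i) Fix $t$ and write $\Gamma=\Gamma_t$. For $s\le t$ put
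\[
\varphi(s)=\Gamma+\lambda(t-s),\qquad D_s=Y_s-\ol B_t-\kappa_N+\varphi(s)+\lambda .
\]
Both $\ol J_s$ and $|\ol B_s-\ol B_t|$ are at most $\varphi(s)$, and $0\le D_0\le3\varphi(0)$. By \eqref{cons},
\[
\ol H_s-D_s\le D'_s\le \ol H_s-D_s+2\varphi(s).
\]
The left inequality gives $D\ge0$. By \eqref{sk},
\[
H^i_s\le J^i_s+\sup_{r\le s}\big(Y_s-Y_r-g(s-r)/2\big).
\]
Since $Y_s-Y_r=D_s-D_r+\lambda(s-r)$, we obtain
\[
D_s'\le3\varphi(s)-\inf_{r\le s}\big(D_r+g(s-r)/3\big).
\]

Let $\sigma$ be the last time in $[0,t]$ at which $D_\sigma\le6\varphi(\sigma)$. Put $\ell=t-\sigma$ and $F=\varphi(\sigma)=\Gamma+\lambda\ell$. For $s\in(\sigma,t]$, the infimum above is at least $\min\{6\varphi(s),g(s-\sigma)/3\}$. Therefore
\[
D_s'\le-3\varphi(s)+6F\,\one\{s-\sigma<18F/g\}.
\]
Integrating, and using $F^2\le2\Gamma^2+2\lambda^2\ell^2$ and $216\lambda/g<1$, we find
\[
D_t\le6F+\frac{108F^2}g-\frac32\lambda\ell^2\le6\Gamma+\frac{216\,\Gamma^2}g+6\lambda\ell-\frac12\lambda\ell^2\le C\Gamma^2 .
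\]
Together with $D\ge0$, this bounds $Y_t-\ol B_t$, $Y_t-Y_s$ and $H^i_t$. The bound on $U_t$ then follows from \eqref{cons}.

(ii) By \eqref{sk}, $J_s$ is at most $H_0$ plus a variable that is stochastically dominated by an exponential variable of rate $g$. Hence $\sup_{s\le r\le s+1}J_r$ has an exponential moment that is bounded in $s$. Let $x$ be large and $j=0,1,\dots$. By Chernoff's bound, the probability that $\ol J$ exceeds $x/4+\lambda j/2$ somewhere in $[t-j-1,t-j]\cap[0,\infty)$ is at most $e^{-cN(x+j)}$. The process $\sqrt N\,\ol B$ is a standard Brownian motion. So the probability that the oscillation of $\ol B$ on $[t-j-1,t]$ exceeds the same level is at most $Ce^{-cN(x+j)}$. Sum over $j$, and apply Chernoff's bound to $\kappa_N$ as well.

(iii) Repeat the proof of (i) with expectations in place of averages, with $\ol B=0$, and with the constant $\Gamma=1+g+|\kappa|+\sup_s\E J_s$.
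\end{proof}

\begin{lem}\label{lem:finite}
For all $T,\eta>0$ there are $C,c$ such that
\[
\sup_{t\le T}\|U_t-u(t)\|_2\le \frac C{\sqrt N},\qquad \PP\Big(\sup_{t\le T}|U_t-u(t)|>\eta\Big)\le Ce^{-cN}.
\]
\end{lem}

\begin{proof}
By \eqref{fix}, $|U_t-u(t)|\le|\ol L_t[y]-\E L_t[y]|+\int_0^t|U-u|$. The $L^i_t[y]$ are i.i.d.\ and have exponential moments. They are non-decreasing in $t$, and their mean is continuous. So the supremum of their centred average over $[0,T]$ is controlled by its values on a finite grid. Now use Chernoff's bound and Gronwall's inequality.
\end{proof}

\section{Time reversal and eternal solutions}\label{sec:rev}

This section shows that the travelling wave is the only bounded macroscopic solution defined for all real times. The tool is an exact formula for the law of the reversed gap process.

Let $\phi$ be continuous and of finite variation on $[a,b]$. Write $P^\phi_\nu$ for the law of reflected Brownian motion with drift $\phi(t)-g$, started from $\nu$ at time $a$. Write $Q^\phi_\nu$ for the law of the process which, read backwards from time $b$, is a reflected Brownian motion with drift $-\phi(t)-g$ started from $\nu$. Let $\pi_N$ be the law of $(U,H^1,\dots,H^N)$ under which the coordinates are independent, $U$ is centred Gaussian with variance $1/(2N)$, and each $H^i$ has law $\pi$.

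Part (ii) of the next lemma is known \cite{BBD,BBE}. We include it because the same computation proves it.

\begin{lem}\label{lem:rev}
(i) With $L$ the local time of the path at $0$,
\[
\frac{dQ^\phi_\pi}{dP^\phi_\pi}=\exp\Big(2\int_a^b\phi(t)\,(dL_t-g\,dt)\Big).
\]
(ii) The law $\pi_N$ is stationary for $(U,H^1,\dots,H^N)$.
\end{lem}

\begin{proof}
(i) Let $M$ be the $\sigma$-finite law of driftless reflected Brownian motion on $[a,b]$, started from Lebesgue measure. Its transition density is symmetric, so $M$ is invariant under time reversal. Local time is an occupation density, so reversal does not change the measure $dL$. By Girsanov's theorem,
\begin{align*}
\frac{dP^\phi_\pi}{dM}&=2g\exp\Big(-2gH_a+\int(\phi-g)(dH-dL)-\frac12\int(\phi-g)^2dt\Big),\\
\frac{dQ^\phi_\pi}{dM}&=2g\exp\Big(-2gH_b+\int(\phi+g)(dH+dL)-\frac12\int(\phi+g)^2dt\Big).
\end{align*}
The integrals against $dH$ are defined pathwise, by parts. Divide the second formula by the first.

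(ii) On $[0,T]$, take the $H^i$ with product measure $M^{\otimes N}$. Give $U_0$ Lebesgue measure and set $U_t=U_0+\ol L_t-gt$. This reference measure is invariant under the map $(U_t,H_t)\mapsto(-U_{T-t},H_{T-t})$. Neither system explodes, so Girsanov's theorem applies, with drift $U-g$. Using $d\ol L=dU+g\,dt$, we find that the system started from $\pi_N$ has density proportional to
\[
\exp\Big(-\frac N2(U_0^2+U_T^2)+\sum_i\Big[\int_0^TU\,dH^i+gL^i_T-g(H^i_0+H^i_T)\Big]-\frac N2\int_0^T(U^2+g^2)\,dt\Big).
\]
This expression is invariant under the same map. So $(-U_T,H_T)$ has law $\pi_N$, and hence so does $(U_T,H_T)$.
\end{proof}

For $T\in(0,\infty]$ define the gap with memory $T$ by
\[
H^T_t[\zeta]=\sup_{t-T\le s\le t}\big(w_t-w_s+\zeta(t)-\zeta(s)\big).
\]
If $\zeta$ is bounded and $C^1$ on $\R$, then $H^\infty[\zeta]$ is a reflected Brownian motion with drift $\zeta'-g$, defined for all real times. The process $H^\infty[0]$ is stationary, with marginal law $\pi$.

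\begin{prop}\label{prop:liou}
Let $\zeta\in C^1(\R)$ be bounded, and suppose that $\zeta'(t)+\zeta(t)=\E H^\infty_t[\zeta]$ for all $t\in\R$. Then $\zeta$ is constant.
\end{prop}

\begin{proof}
Write $\phi=\zeta'$ and $H=H^\infty[\zeta]$. Let $\nu_t$ be the law of $H_t$, and let $L$ be the local time of $H$. We have $H_t\le H^\infty_t[0]+2\sup|\zeta|$. So $\phi$ is bounded, and the means of the laws $\nu_t$ are bounded. Moreover $\E|H_t-H_s|\le C|t-s|^{1/2}$ for $|t-s|\le1$, so $\phi$ is uniformly continuous. The equation gives $d\phi=d\,\E L-g\,dt$. Thus $\phi$ has locally finite variation, and
\[
\phi(b)^2-\phi(a)^2=2\,\E\int_a^b\phi\,(dL-g\,dt).
\]

Let $H^a$ be a gap with the same noise and the same barrier, started at time $a$ with law $\pi$. Couple its starting point to $H_a$ so that $\E|H^a_a-H_a|=W_1(\nu_a,\pi)$. The two local times differ by a process of total variation at most $|H^a_a-H_a|$. Hence, by Lemma~\ref{lem:rev}(i) on $[a,b]$,
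\begin{equation}\label{second}
0\le\Ent(P^\phi_\pi\,|\,Q^\phi_\pi)\le\phi(a)^2-\phi(b)^2+2\sup|\phi|\;W_1(\nu_a,\pi).
\end{equation}
The right side is bounded uniformly in $a$ and $b$.

Take $a$ and $b$ to be integers. Both path measures are Markov in reversed time. By the chain rule, the entropy in \eqref{second} is at least $\sum_{j=a}^{b-1}\Ent(P_j\,|\,Q_j)$. Here $P_j$ is the law of $H^a$ on $[j,j+1]$, and $Q_j$ is $Q^\phi_\nu$ on that interval, with $\nu$ the law of $H^a_{j+1}$. By \eqref{coal}, as $a\to-\infty$, the processes $H^a$ and $H$ agree on $[j,\infty)$ with probability tending to one. Pinsker's inequality and Fatou's lemma now give
\begin{equation}\label{summ}
\sum_{j\in\mathbb Z}\big\|\operatorname{Law}(H|_{[j,j+1]})-Q^\phi_{\nu_{j+1}}\big\|_{TV}^2<\infty .
\end{equation}

We claim that $\phi(t)\to0$ as $t\to-\infty$. Take any integers $j_n\to-\infty$. Along a subsequence, $\zeta(j_n+\cdot)$ and $\phi(j_n+\cdot)$ converge locally uniformly, to $\zeta^*$ and $\phi^*$ say. Then $\nu_{j_n+r}$ converges weakly to the law $\nu^*_r$ of $H^\infty_r[\zeta^*]$.

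Let $f\in C^2[0,\infty)$ have a compactly supported derivative with $f'(0)=0$, and put $\mathcal Af=\frac12f''-gf'$. Apply It\^o's formula to each of the two measures in \eqref{summ}, and pass to the limit. For $0\le s\le t\le1$ we get
\[
\nu^*_t(f)-\nu^*_s(f)=\int_s^t\nu^*_r\big(\mathcal Af+\phi^*(r)f'\big)\,dr=-\int_s^t\nu^*_r\big(\mathcal Af-\phi^*(r)f'\big)\,dr .
\]
So $\nu^*_r(\mathcal Af)=0$ for all $r\in[0,1]$. Every compactly supported continuous $F$ with $\pi(F)=0$ has the form $\mathcal Af$: take $f'(h)=2e^{2gh}\int_0^he^{-2gx}F(x)\,dx$. It follows that $\nu^*_r=\pi$. The display then gives $\phi^*(r)\pi(f')=0$ for all such $f$. Hence $\phi^*=0$ on $[0,1]$, and the claim is proved.

Since $\zeta$ is bounded, the claim and dominated convergence give
\[
W_1(\nu_a,\pi)\le\E\big|H^\infty_a[\zeta]-H^\infty_a[0]\big|\to0\qquad\text{as }a\to-\infty .
\]
Letting $a\to-\infty$ in \eqref{second}, we obtain $\phi(b)=0$ for every $b$.
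\end{proof}

\begin{cor}\label{cor:approx}
For all $R,\eta>0$ there is $\eps>0$ with the following property. Let $T\ge1/\eps$, and let $\zeta\in C^1[-2T,1]$ satisfy $|\zeta|,|\zeta'|\le R$. If
\[
\big|\zeta'(s)+\zeta(s)-\E H^T_s[\zeta]\big|\le\eps\qquad\text{for }s\in[-T,1],
\]
then $|\zeta'|\le\eta$ on $[0,1]$.
\end{cor}

\begin{proof}
Otherwise there are counterexamples $\zeta_n$ with $\eps_n\to0$ and $T_n\to\infty$. A subsequence converges locally uniformly to a bounded function $\zeta$ on $\R$. Since $|\zeta_n|\le R$ and $w$ has negative drift, $\E H^{T_n}_s[\zeta_n]\to\E H^\infty_s[\zeta]$ locally uniformly. So $\zeta_n'$ converges locally uniformly too, and $\zeta$ satisfies the hypothesis of Proposition~\ref{prop:liou}. Then $\zeta_n'\to0$ uniformly on $[0,1]$, a contradiction.
\end{proof}

\section{Attraction to the travelling wave}\label{sec:attr}

We now apply Corollary~\ref{cor:approx} to long pieces of the paths of $y$ and $Y$. The result is qualitative, but it holds at every time with overwhelming probability.

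\begin{prop}\label{prop:attr}
We have $u(t)\to0$ as $t\to\infty$. For every $\eta>0$ there are $C,c$ such that for all $t\ge0$ and all $N$,
\[
\PP\Big(\sup_{t\le s\le t+1}|U_s-u(s)|>\eta\Big)\le Ce^{-cN}.
\]
\end{prop}

\begin{proof}
Let $R$ be a large constant, depending only on the constants in Lemma~\ref{lem:apriori}. Let $\eps\le1$ be given by Corollary~\ref{cor:approx} for $R$ and $\eta/2$. Take $T\ge1/\eps$ and $t\ge2T$.

Suppose that $s\in[t-T,t+1]$, and that a barrier $\zeta$ satisfies $\zeta(s)-\zeta(r)\le R+\lambda(s-r)$ for all $r\le s$. Then \eqref{sk} gives
\begin{equation}\label{trunc}
0\le H_s[\zeta]-H^T_s[\zeta]\le\Delta:=\sup_{t-T\le r\le t+1}\big(R+J_{r-T}+B_{r-T}-B_r-gT/2\big)^+ .
\end{equation}
Splitting the supremum into unit intervals, we see that $\E\Delta\le C(T+2)e^{-cT}$. Fix $T$ so large that $\E\Delta\le\eps/4$. For this $T$, the variable $\Delta$ has an exponential moment that is bounded in $t$.

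By \eqref{cons} and \eqref{trunc}, the corollary applies to $y(t+\cdot)-\kappa$. So $|u|\le\eta/2$ on $[2T,\infty)$. As $\eta$ is arbitrary, $u(t)\to0$.

Next let $I=[t-2T,t+1]$. Each of the following events has probability at least $1-Ce^{-cN}$.
\begin{itemize}
\item[(a)] $\Gamma_s\le x_0+\lambda$ for all $s\in I$.
\item[(b)] The oscillation of $\ol B$ on $I$ is at most $\eps/3$.
\item[(c)] $\ol\Delta\le\eps/3$.
\item[(d)] $|\ol{H}{}^T_s[\zeta]-\E H^T_s[\zeta]|\le\eps/3$ for all $s\in[t-T,t+1]$ and all $R$-Lipschitz $\zeta$ on $I$.
\end{itemize}
For (a), apply Lemma~\ref{lem:apriori}(ii) at integer times. Event (b) is a Gaussian bound, and (c) is Chernoff's bound. For (d), note that $H^T_s[\zeta]$ ignores additive constants in $\zeta$ and is $2$-Lipschitz in $\zeta$. Also, moving $s$ by $\delta$ changes it by at most $2(R+g)\delta+2\omega(\delta)$, where $\omega$ is the modulus of continuity of $B$ on $I$. So it is enough to apply Chernoff's bound to $\ol\omega(\delta)$, for one small $\delta$, and to finitely many pairs $(s,\zeta)$.

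On (a) and (b), Lemma~\ref{lem:apriori}(i) shows that $\zeta(s)=Y_{t+s}-\ol B_t-\kappa_N$ satisfies $|\zeta|,|\zeta'|\le R$ on $[-2T,1]$. It also shows that \eqref{trunc} applies to $Y$. By \eqref{cons} and (b)--(d), the remaining hypothesis of the corollary holds. Hence $|U|\le\eta/2$ on $[t,t+1]$. This proves the estimate for $t\ge2T$. Lemma~\ref{lem:finite} covers $t\le2T$.
\end{proof}

\section{Linearisation and Gaussian fluctuations}\label{sec:lin}

Here we compare both systems with one linear Volterra equation, and prove Theorems~\ref{thm:wave}--\ref{thm:clt}. The kernel of that equation is the law of the time since a stationary particle last touched the barrier.

Let $A$ be the time at which $r\mapsto B_r-gr$ attains its maximum on $[0,\infty)$. Let $k$ be its law, which has no atoms, and put $K(r)=\PP(A>r)$. By the Wiener--Hopf factorisation \cite[Ch.~6]{Ky}, $\E e^{-pA}$ is the function $\wh k(p)$ in \eqref{rho}. It is analytic for $\operatorname{Re}p>-g^2/2$, so $K$ decays exponentially. From now on $\gamma>0$ is a small constant, which we may decrease finitely many times.

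\begin{lem}\label{lem:res}
We have $\rho(0)=1$, $|\rho(t)|\le Ce^{-\gamma t}$ and $\int_0^\infty e^{\gamma t}|\rho'(t)|\,dt<\infty$. For continuous $F$, the unique continuous solution of $f+(1-K)*f=F$ is $f=F+\rho'*F$.
\end{lem}

\begin{proof}
The solution of $\rho+(1-K)*\rho=1$ has Laplace transform $1/(p+\wh k)$, so it is the function in \eqref{rho}. It satisfies $\rho(0)=1$ and $\rho'=-k*\rho$. Differentiating its equation also gives
\[
\rho'+(1-K)+(1-K)*\rho'=0,
\]
which proves the solution formula.

For $\operatorname{Re}p>-g^2/2$ we have $\operatorname{Re}\wh k>0$ and $|\wh k|\le2$. So $p+\wh k$ has no zero with $\operatorname{Re}p\ge0$ or $|p|>2$. By compactness, it has no zero with $\operatorname{Re}p\ge-2\gamma$, for some $\gamma\in(0,g^2/8)$. Thus $1/(p+\wh k)$ belongs to the Hardy space $H^2$ of that half-plane, and the Paley--Wiener theorem gives $e^{2\gamma t}\rho\in L^2$. Hence $e^{\gamma t}\rho\in L^1$. The same holds for $\rho'=-k*\rho$, and the pointwise bound follows by integrating $\rho'$ from $t$ to $\infty$.
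\end{proof}

Fix $R\ge2\sup|y|$ so large that, on $\{\Gamma_t\le x_0\}$, we have $Y_t-Y_s\le R+\lambda(t-s)$ for all $s\le t$. For a given $t$, let $\xi(r)=w_t-w_{t-r}$. This is a Brownian motion with drift $-g$. Define
\[
A^*=\sup\big\{r\in[0,t]:\ \xi(r)+H_0\one\{r=t\}+R+\lambda r\ge0\big\}.
\]
Since $H_0$ has an exponential moment, $\PP(A^*\ge r)\le Ce^{-cr}$ uniformly in $t$. We may therefore assume that $\E e^{16\gamma A^*}\le C$ and $K(r)\le Ce^{-2\gamma r}$. Given $T,\eta>0$, let $A^\pm$ be the a.s.\ unique maximisers of $\xi(r)\pm\eta r$ on $[0,T]$.

\begin{lem}\label{lem:age}
Let $\zeta_0,\zeta_1$ be $C^1$ barriers, possibly random, with $\zeta_j(t)-\zeta_j(s)\le R+\lambda(t-s)$ for all $s\le t$. Then
\[
H_t[\zeta_1]-H_t[\zeta_0]=\int_0^t(\zeta_1'-\zeta_0')(t-r)\,\chi(r)\,dr,\qquad 0\le\chi(r)\le\one\{r<A^*\}.
\]
If also $t\ge T>A^*$ and $|\zeta_0'|,|\zeta_1'|\le\eta$ on $[t-T,t]$, then $\one\{r<A^-\}\le\chi(r)\le\one\{r<A^+\}$.
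\end{lem}

\begin{proof}
Let $\zeta_\theta=(1-\theta)\zeta_0+\theta\zeta_1$ for $\theta\in[0,1]$. By \eqref{sk}, $H_t[\zeta_\theta]$ is the maximum over $r\in[0,t]$ of
\[
\xi(r)+H_0\one\{r=t\}+\zeta_\theta(t)-\zeta_\theta(t-r).
\]
Let $A_\theta$ be the largest maximiser. The maximum is convex and Lipschitz in $\theta$. Its derivative, where it exists, is $\int_0^{A_\theta}(\zeta_1'-\zeta_0')(t-r)\,dr$. So we may take $\chi(r)=\operatorname{Leb}\{\theta:A_\theta>r\}$. The maximum is non-negative, which gives $A_\theta\le A^*$.

Under the extra hypotheses, $A_\theta$ maximises $\xi(r)+\zeta_\theta(t)-\zeta_\theta(t-r)$ on $[0,T]$. Adding a non-decreasing function to this one gives $\xi(r)+\eta r$, so $A_\theta\le A^+$. In the same way, $A_\theta\ge A^-$.
\end{proof}

Put $e=U-u$, and define the remainders
\[
\mathcal R_t=\E H_t[y]-\E H_t[0]-K*u(t),\qquad \mathcal R^N_t=\ol H_t[Y]-\ol H_t[y]-K*e(t).
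\]
Let $M_N=\sup_t\|e(t)\|_2$, which is finite by Lemma~\ref{lem:apriori}.

\begin{lem}\label{lem:rem}
For every $\eps>0$ there are $T_\eps$ and $C_\eps$ such that for $t\ge T_\eps$,
\[
e^{\gamma t}|\mathcal R_t|\le\eps\sup_{s\le t}e^{\gamma s}|u(s)|,\qquad \|\mathcal R^N_t\|_2\le\eps M_N+C_\eps/N .
\]
\end{lem}

\begin{proof}
Let $\delta>0$. As $T\to\infty$ and $\eta\to0$, the laws of $A^\pm$ converge to the atomless law $k$. So we can fix $T$ and $\eta$ such that, for all $t$,
\[
\PP(A^*\ge T)\le\delta,\qquad\sup_r|\PP(A^\pm>r)-K(r)|\le\delta .
\]
Let $t\ge T$ be so large that $|u|\le\eta/2$ on $[t-T,\infty)$. Lemma~\ref{lem:age} for the pair $(0,y)$ gives $|\E\chi(r)-K(r)|\le\min\{2\delta,Ce^{-2\gamma r}\}$. The integral of this bound against $e^{\gamma r}dr$ tends to $0$ with $\delta$. This proves the first estimate.

For the second, let $G_t$ be the event that all of the following hold:
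\begin{itemize}
\item[(a)] $\Gamma_t\le x_0$, and the average of $e^{2\gamma A^{*}}$ over the particles exceeds its mean by at most $1$;
\item[(b)] $|U|\le\eta$ on $[t-T,t]$;
\item[(c)] the empirical distribution functions of $A^{\pm}$, and the empirical frequency of $\{A^*\ge T\}$, are uniformly within $\delta$ of their means.
\end{itemize}
Then $\PP(G_t^c)\le CN^{-4}$. For (a), use Lemma~\ref{lem:apriori} and the eighth moment bound for sums of i.i.d.\ variables. For (b), use Proposition~\ref{prop:attr}. For (c), use the Dvoretzky--Kiefer--Wolfowitz inequality.

On $G_t$, Lemma~\ref{lem:age} for the pair $(y,Y)$ gives $|\ol\chi(r)-K(r)|\le\min\{4\delta,Ce^{-2\gamma r}\}$, where $C$ does not depend on $\delta$. This bound is deterministic. So Minkowski's inequality gives $\|\mathcal R^N_t\one_{G_t}\|_2\le\eps M_N$ when $\delta$ is small. By Lemma~\ref{lem:apriori}, the fourth moment of $\mathcal R^N_t$ is bounded. Hence $\|\mathcal R^N_t\one_{G_t^c}\|_2\le C\,\PP(G_t^c)^{1/4}\le C/N$.
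\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
By \eqref{coal}, $\|H_t[0]-H^\infty_t[0]\|_2\le Ce^{-\gamma t}$. By \eqref{cons},
\[
u+(1-K)*u=z_\infty+f,\qquad f(t)=\E H_t[0]-\frac1{2g}+\mathcal R_t .
\]
So Lemma~\ref{lem:res} gives $u=z_\infty\rho+f+\rho'*f$.

Put $m_b=\sup_{t\le b}e^{\gamma t}|u(t)|$. Lemma~\ref{lem:rem} gives $\sup_{t\le b}e^{\gamma t}|f(t)|\le C_\eps+\eps m_b$. Therefore $m_b\le C_\eps'+C\eps m_b$, with $C$ independent of $\eps$ and $b$. Taking $\eps$ small, we get $|u(t)|\le Ce^{-\gamma t}$.

Lemma~\ref{lem:age} and Minkowski's inequality now give
\begin{equation}\label{gapconv}
\|H_t[y]-H^\infty_t[0]\|_2\le Ce^{-\gamma t}+\int_0^t|u(t-r)|\,\PP(A^*>r)^{1/2}\,dr\le Ce^{-\gamma t}.
\end{equation}
This bounds $W_1(\mu_t,\pi)$. Finally, $y(t)-z_\infty=\E H_t[y]-1/(2g)-u(t)$ by \eqref{cons}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Let $F_t=L_t[y]-\E L_t[y]$. By \eqref{sk} and \eqref{fix}, $e+(1-K)*e=\ol F+\mathcal R^N$. Hence
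\begin{equation}\label{linear}
e=\ol\psi+\mathcal R^N+\rho'*\mathcal R^N,\qquad \psi=F+\rho'*F .
\end{equation}
We have $F_t=B_t+Z_t-(H_0-m)$, where $Z_t=H_t[y]-\E H_t[y]$. So
\begin{equation}\label{psi}
\psi_t=\int_0^t\rho(t-s)\,dB_s+Z_t+\rho'*Z(t)-(H_0-m)\rho(t).
\end{equation}
The $\psi^i_t$ are i.i.d.\ and centred, and their variance is bounded in $t$. Thus $\|\ol\psi_t\|_2\le C/\sqrt N$.

For $t\le T_\eps$ we have $|\mathcal R^N_t|\le2\int_0^t|e|$, so $\|\mathcal R^N_t\|_2\le C_\eps/\sqrt N$ by Lemma~\ref{lem:finite}. For larger $t$ we use Lemma~\ref{lem:rem}. Then \eqref{linear} gives $M_N\le C'_\eps/\sqrt N+C\eps M_N$. Taking $\eps$ small, we obtain $M_N\le C/\sqrt N$.

Next we treat the gaps. Recall that $\wh H^i=H^i[y]$. On the event (a) in the proof of Lemma~\ref{lem:rem}, Lemma~\ref{lem:age} and the Cauchy--Schwarz inequality give
\[
\frac1N\sum_i|H^i_t-\wh H^i_t|^2\le C\int_0^te^{-2\gamma r}e(t-r)^2\,dr .
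\]
For every $t$, the complement of that event has probability at most $CN^{-4}$, and the gaps have bounded fourth moments. By exchangeability, $\E|H^1_t-\wh H^1_t|^2\le C/N$.

The bound on the position follows from the identity
\[
Y_t-y(t)-\ol B_t=\kappa_N-\kappa+\ol H_t-\E H_t[y]-e(t),
\]
which is a consequence of \eqref{cons}. Finally, the $\wh H^i_t$ are i.i.d.\ with law $\mu_t$. The mean $W_1$ distance from their empirical measure to $\mu_t$ is at most $N^{-1/2}\int_0^\infty\mu_t((h,\infty))^{1/2}dh$. This is at most $C/\sqrt N$, because $\mu_t$ has exponential tails uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We now know that $\sqrt N\|\mathcal R^N_t\|_2$ is bounded. By Lemma~\ref{lem:rem}, it tends to $0$ as $N,t\to\infty$. By \eqref{linear}, the same is true of $\sqrt N\|e(t)-\ol\psi_t\|_2$.

Let $L^\infty$ be the local time of the stationary gap $H^\infty[0]$, and set
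\[
\Psi_t=\int_{-\infty}^t\rho(t-s)\,(dL^\infty_s-g\,ds).
\]
Since $dL^\infty-g\,ds=dB+dH^\infty[0]$, integration by parts together with \eqref{gapconv} and \eqref{psi} gives $\|\psi_t-\Psi_t\|_2\to0$. Both variables are centred. It follows that $\sqrt N\|e(t)-\ol\Psi_t\|_2\to0$ as $N,t\to\infty$. The $\Psi^i$ are i.i.d.\ stationary processes, so the central limit theorem applies. It remains to find their covariance.

The measure $dL^\infty$ has mean $g\,dt$. For the gap started at $0$, the inverse local time has Laplace exponent $\sqrt{g^2+2p}-g$. So the Laplace transform of the mean local time measure of that gap is $(\sqrt{g^2+2p}-g)^{-1}$. By the Markov property, the covariance measure of $dL^\infty$, restricted to positive lags, has Laplace transform
\[
g\Big(\frac1{\sqrt{g^2+2p}-g}-\frac gp\Big)=\frac{\wh k(p)}2 .
\]
There is no mass at lag $0$, since $L^\infty$ is continuous. Hence the spectral density of $dL^\infty$ is $\operatorname{Re}\wh k(i\omega)$, and that of $\Psi$ is
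\[
\frac{\operatorname{Re}\wh k(i\omega)}{|i\omega+\wh k(i\omega)|^2}=\operatorname{Re}\frac1{i\omega+\wh k(i\omega)} .
\]
By \eqref{rho}, this is the Fourier transform of $s\mapsto\frac12\rho(|s|)$.
\end{proof}

\section{Fluctuations over exponentially long times}\label{sec:exp}

This section proves Theorem~\ref{thm:exp}. For the upper bound we couple the system to a process that is close to stationary in entropy. For the lower bound we run a macroscopic relaxation backwards.

We use two standard facts. First, adding an adapted drift $\beta$ to a Brownian motion in $\R^n$ gives a law whose entropy relative to Wiener measure is at most $\frac12\E\int|\beta|^2dt$. This also holds conditionally on the initial $\sigma$-field. Second, for probability measures $P,P'$ and any event $E$,
\begin{equation}\label{entineq}
P(E)\log\frac1{P'(E)}\le\Ent(P\,|\,P')+\log2 .
\end{equation}

\begin{lem}\label{lem:couple}
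Let $t_0=\sqrt N$. There is a process $(\wt U_t)_{t\ge t_0}$ with the following two properties. Its law has entropy at most $CN^{3/4}$ relative to the law of $U$ in the stationary system. With probability tending to one, $\wt U_t=U_t$ for all $t\ge t_0+N^{1/4}$.
\end{lem}

\begin{proof}
Let $G^1,\dots,G^N$ be i.i.d.\ with law $\pi$ and independent of everything else. Let $\wt H^i$ be the gap that starts from $G^i$ at time $t_0$ and is driven by $B^i$ and $Y$. Let $\wt L^i$ be its local time, and put
\[
\wt U_t=U_t+\frac1N\sum_i(\wt H^i_t-H^i_t).
\]
Then $d\wt U=N^{-1}\sum_id\wt L^i-g\,dt$. So $(\wt U,\wt H)$ solves the particle system, with $dB^i$ replaced by $dB^i-(U-\wt U)\,dt$. The solution is a function of its initial state and its driving paths. Therefore the entropy in question is at most
\begin{equation}\label{twoterms}
\Ent\big(\operatorname{Law}(\wt U_{t_0},G)\,\big|\,\pi_N\big)+\frac N2\int_{t_0}^\infty\E(U_t-\wt U_t)^2\,dt .
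\end{equation}
By Theorems~\ref{thm:wave} and~\ref{thm:unif}, for $t\ge t_0-1/2$,
\begin{equation}\label{late}
\|U_t\|_2+\|\ol H_t-1/(2g)\|_2\le C/\sqrt N .
\end{equation}

To bound the first term in \eqref{twoterms}, let $\Xi_t=U_t-\ol H_t+\ol G$. By \eqref{cons}, $d\Xi=d\ol B-U\,dt$. Hence
\[
\wt U_{t_0}=\Xi_{t_0}=\int_{t_0-1/2}^{t_0}\big(d\ol B_t+(2\Xi_{t_0-1/2}-U_t)\,dt\big).
\]
Without the drift, this integral would be independent of $G$ and Gaussian with variance $1/(2N)$, as under $\pi_N$. By \eqref{late}, the drift has $L^2$ norm at most $C/\sqrt N$. So the first term is at most $C$.

For the second term, write $t=t_0+s$. Replacing $Y$ by a constant barrier after time $t_0$ changes each $\wt H^i_t$ by at most $\int_{t_0}^t|U|$. It also makes these gaps i.i.d.\ with law $\pi$. With \eqref{late}, this gives
\[
\E(U_t-\wt U_t)^2\le C(1+s^2)/N .
\]
On the other hand, \eqref{coal} and Lemma~\ref{lem:apriori} give
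\[
|\wt H^i_t-H^i_t|\le\big(H^i_{t_0}+G^i+C\Gamma_t^2+B^i_{t_0}-B^i_t-(g-\lambda)s\big)^+ .
\]
For $s\ge1$, the second moment of the right side, and the probability that it is non-zero, are both at most $Cs^{-8}$. Use the first estimate for $s\le N^{1/4}$ and the second one afterwards. Then \eqref{twoterms} is at most $CN^{3/4}$. Moreover, all $N$ pairs of gaps have coalesced by $s=N^{1/4}$, except with probability $C/N$.
\end{proof}

Call a state of the system $\eta$-\emph{quiet} if $|U|\le\eta$ and the empirical measure of the gaps is within $W_1$ distance $\eta$ of $\pi$.

\begin{lem}\label{lem:attempt}
For all $b,\delta>0$ there are $\eta,T>0$ with the following property. For all large $N$ and every $\eta$-quiet initial state,
\[
\PP(U_T\ge b-\delta)\ge e^{-N(b^2+\delta)} .
\]
\end{lem}

\begin{proof}
Let $u^*$ and $\mu^*_t$ be the macroscopic solution with $u^*(0)=-b$ and $\mu^*_0=\pi$. By Theorem~\ref{thm:wave},
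\[
|u^*(T)|+W_1(\mu^*_T,\pi)\le\eta:=Ce^{-cT}.
\]
Put $\phi(t)=-u^*(T-t)$ on $[0,T]$. Then $Q=Q^\phi_\pi$ is the time reversal of the macroscopic gap process. Under $Q$, the initial law is $\mu^*_T$, and the mean of $L_t-gt$ is $\phi(t)-\phi(0)$. So Lemma~\ref{lem:rev}(i) gives
\[
\Ent(Q\,|\,P^\phi_\pi)=2\int_0^T\phi\,d\phi\le b^2 .
\]

Fix an $\eta$-quiet state $(U_0,h_1,\dots,h_N)$. Let $\PP_0$ be the law under which the gaps are independent reflected Brownian motions with drift $\phi-g$, started from the $h_i$, and $U_t=U_0+\ol L_t-gt$. Let
\[
E=\Big\{\sup_{t\le T}|U_t-\phi(t)|\le4\eta\Big\}.
\]

We can realise $\PP_0$ as follows. Take $N$ independent paths with law $P^\phi_\pi$. Relabel them so that their initial values are in the same order as the $h_i$. Then use their driving Brownian motions to drive gaps started from the $h_i$. The average local time of the new gaps differs from that of the sampled paths by at most the $W_1$ distance between the two initial empirical measures.

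Now apply the same construction to $N$ independent paths with law $Q$. The law of large numbers gives
\[
\sup_{t\le T}|U_t-\phi(t)|\le|U_0|+|u^*(T)|+\eta+W_1(\mu^*_T,\pi)+o(1)\le3\eta+o(1).
\]
The error tends to $0$ in probability, uniformly over quiet states. So $E$ has probability $1-o(1)$, and \eqref{entineq} yields $\PP_0(E)\ge e^{-N(b^2+o(1))}$.

Under the true law $\PP$, the gaps have drift $U-g$ instead of $\phi-g$. Apply Girsanov's theorem up to the first time at which $|U-\phi|$ exceeds $4\eta$. For conjugate exponents $p,q>1$, H\"older's inequality gives
\[
\PP_0(E)\le\PP(E)^{1/p}\exp\big(8(q-1)NT\eta^2\big).
\]
Hence $\PP(E)\ge\exp\big(-Np\,(b^2+8(q-1)T\eta^2+o(1))\big)$. Choose $p$ close to $1$, and then $T$ large, so that both $\eta$ and $(q-1)T\eta^2$ are small. On $E$ we have $U_T\ge b-4\eta$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
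\emph{Upper bound.} Let $b>\sqrt\alpha$, and choose $\eps>0$ with $b-\eps>\sqrt\alpha$. As in \cite{BBD}, we pass from the stationary law to a hitting probability by using the fact that the velocity decreases at rate at most $g$. If $|U_t|\ge b$, then $|U|\ge b-\eps$ at one of the two neighbouring points of the grid $(\eps/g)\mathbb Z$. So by Lemma~\ref{lem:rev}(ii), the stationary system satisfies
\[
\PP_{\pi_N}\Big(\sup_{t\le T_N}|U_t|\ge b\Big)\le2\Big(\frac{gT_N}\eps+2\Big)e^{-N(b-\eps)^2}\le e^{-cN}
\]
for large $N$. By Lemma~\ref{lem:couple} and \eqref{entineq}, with probability tending to one our system has $|U_t|<b$ for all $t$ between $\sqrt N+N^{1/4}$ and $T_N$. On this range $u$ tends to $0$ uniformly. On $[0,\sqrt N+N^{1/4}]$, Proposition~\ref{prop:attr} and a union bound show that $\sup|U-u|\to0$ in probability. This proves the upper bound, and also settles the case $\alpha=0$.

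\emph{Lower bound.} Let $0<b<\sqrt\alpha$, and let $\delta>0$ satisfy $b^2+\delta<\alpha$. Take $\eta$ and $T$ from Lemma~\ref{lem:attempt}. Consider the times $jT$ that lie in $[\sqrt N,T_N-T]$. Their number is $n=e^{N(\alpha+o(1))}$. By Theorems~\ref{thm:wave} and~\ref{thm:unif}, the state at any one of them fails to be $\eta$-quiet with probability at most $C/\sqrt N$. By Markov's inequality, at least $n/2$ of them are quiet with probability tending to one.

Apply the strong Markov property and Lemma~\ref{lem:attempt} at the successive quiet times. The probability that there are at least $n/2$ quiet times, and that $U<b-\delta$ at time $T$ after each of them, is at most
\[
\big(1-e^{-N(b^2+\delta)}\big)^{\lfloor n/2\rfloor}\longrightarrow0 .
\]
Since $u(t)\to0$, it follows that $\sup_{t\le T_N}|U_t-u(t)|\ge b-2\delta$ with probability tending to one. Let $\delta\to0$, and then let $b\uparrow\sqrt\alpha$.
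\end{proof}

\end{document}
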